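# A short proof that generalized kernel scores are proper and standardized ones are locally scale invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolin and Wallin introduced the generalized kernel scores, which include the scaled CRPS, and proved that they are proper. We prove their theorem in a few lines from the definitions, by integrating one finite inequality and evaluating one tangent line. No Hilbert space, approximation of measures or law of large numbers is needed. We also shorten the proof of their companion result on local scale invariance and weaken its hypotheses.

## 1. The theorem and earlier proofs

Let $(\Omega,\mathcal F)$ be a measurable space. Let $g:\Omega\times\Omega\to[0,\infty)$ be symmetric, measurable in each variable, and *negative definite*:

$$
\sum_{i,j=1}^N w_iw_j\,g(z_i,z_j)\le0
\quad\text{for all } N,\ z_i\in\Omega,\ w_i\in\mathbb R \text{ with } \sum_i w_i=0. \tag{1}
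$$

For probability measures $P,Q$ write

$$
G_P(y)=\int g(x,y)\,P(dx),\qquad \langle P,Q\rangle=\int G_P\,dQ .
$$

Thus $\langle P,Q\rangle$ is $\mathsf E_{P,Q}[g(X,Y)]$, written as an iterated integral.

Let $I$ be $(0,\infty)$ or $[0,\infty)$, and let $h:I\to\mathbb R$ be nonincreasing, convex and differentiable. Let $\mathcal P$ be the class of $P$ for which $G_P$ is measurable and $\langle P,P\rangle\in I$. The *generalized kernel score* is

$$
S(P,y)=h(a)+2h'(a)\bigl(G_P(y)-a\bigr),\qquad a=\langle P,P\rangle ,
$$

and its expectation is $S(P,Q)=\int S(P,y)\,Q(dy)$.

**Theorem 1.** *For all $P,Q\in\mathcal P$, the expected score $S(P,Q)$ is finite and $S(P,Q)\le S(Q,Q)$.*

The main theorem of Bolin and Wallin [2, Theorem 3] is the case of a continuous kernel and Borel measures on a Hausdorff space. Measurability of $G_P$, which is needed to define the expectations, is no restriction there. It follows from Tonelli's theorem when $g$ is product measurable, and the Appendix verifies it for continuous kernels on arbitrary topological spaces.

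### Earlier proofs

The substance of the theorem is the energy inequality

$$
\langle P,P\rangle+\langle Q,Q\rangle\le2\langle P,Q\rangle . \tag{2}
$$

This is the case $h(t)=-t/2$, the propriety of ordinary kernel scores [4]. A fair comparison of proofs must therefore include the proof of (2). I know of three routes in the literature.

* **Harmonic analysis.** Bolin and Wallin, following Gneiting and Raftery [4], quote (2) from Berg, Christensen and Ressel [1, Theorem 2.1, p. 235]. That result concerns Radon measures and relies on continuity of the kernel; see the discussion in [11, §1].
* **Hilbert space.** One centres the kernel, constructs the associated Hilbert space [9], and embeds the measures by vector-valued integration. The gap in (2) is then identified with a squared norm. See [7, 10, 11] and the review [12].
* **Empirical measures.** Lyons [7, §3] observes, for metrics, that (2) follows by approximating $P$ and $Q$ with finitely supported measures, for example through the V-statistics of i.i.d. samples. This is the shortest of the three arguments. It relies on a law of large numbers for V-statistics with an integrable kernel.

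### What is new

The proof in Section 2 uses only (1), linearity and monotonicity of the integral, and the tangent inequality for a convex function. Its only limit is $(n-1)/n\to1$. It is closest to Lyons's argument, but it removes the convergence theorem. It covers non-Radon measures and discontinuous kernels, and it proves finiteness of the expected score, which the proof in [2] does not address.

Averaging an $n$-point inequality is a classical device. It is used for positive definite functions and for comparing transfinite diameter with energy [6, Chapter II]. The tangent inequality is already used in [2]. I claim neither device, nor (2), as new. The contribution here is the complete short proof that they give.

Section 3 treats local scale invariance [2, Proposition 4]. Homogeneity lets us put one derivative on each of two copies of the density. This shortens the proof and gives a stronger statement: the density needs one weak derivative rather than two classical ones, and four of the seven moment conditions of [2] can be dropped.

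## 2. Proof of Theorem 1

Put $a=\langle P,P\rangle$, $b=\langle Q,Q\rangle$ and $c=\langle P,Q\rangle$. Since $g\ge0$, inequality (1) remains true when the terms with $i=j$ are deleted.

**Finiteness.** The weights $1,1,-2$ at $x,y,z$ give $g(x,y)\le2g(x,z)+2g(y,z)$, so

$$
G_P(y)\le2G_P(z)+2g(y,z).
$$

As $a<\infty$, the function $G_P$ is finite at one point, and hence at every point. The same holds for $G_Q$. Integrating in $y$ gives $c\le2G_P(z)+2G_Q(z)<\infty$.

**Propriety.** The weights $+1$ at $x_1,\dots,x_n$ and $-1$ at $y_1,\dots,y_n$ give

$$
\sum_{i\ne j}g(x_i,x_j)+\sum_{i\ne j}g(y_i,y_j)\le2\sum_{i,j}g(x_i,y_j).
$$

Integrate one variable at a time, first each $x_i$ against $P$ and then each $y_j$ against $Q$. The result is

$$
n(n-1)(a+b)\le2n^2c .
$$

Dividing by $n^2$ and letting $n\to\infty$ gives $2c-a\ge b$. In particular $2c-a\in I$. The expected score is the tangent to $h$ at $a$, evaluated at $2c-a$. Since $h$ is convex and nonincreasing,

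$$
S(P,Q)=h(a)+h'(a)\bigl((2c-a)-a\bigr)\le h(2c-a)\le h(b)=S(Q,Q).\qquad\blacksquare
$$

**Remark 1 (strictness).** If $h$ is strictly decreasing, equality in the last display forces $2c=a+b$. So $S$ is strictly proper whenever the ordinary kernel score is. For $g(x,y)=|x-y|$ on $\mathbb R$, there is the familiar identity $2c-a-b=2\int(F_P-F_Q)^2$ in terms of distribution functions. Taking $h=-\frac12\log$ shows that the scaled CRPS is strictly proper on nondegenerate laws with finite mean.

**Remark 2 (arbitrarily many points are necessary).** No proof can use (1) for only a bounded number of points. Fix $n\ge2$, and let $\Omega$ consist of two blocks of $k>n$ points each. Let $g$ equal $0$ on the diagonal, $1$ between distinct points of one block, and $1-1/n$ between the blocks.

Take zero-sum weights on at most $2n$ distinct points, with total $t$ on the first block. The left side of (1) equals $2t^2/n-\sum w_i^2$. This is nonpositive because

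$$
4t^2\le\Bigl(\sum|w_i|\Bigr)^2\le2n\sum w_i^2.
$$

Yet the uniform laws on the two blocks have $a=b=1-1/k>1-1/n=c$, so (2) fails.

## 3. Local scale invariance

Now take $\Omega=\mathbb R$, $h=-\frac12\log$ and $g(x,y)=|x-y|^\alpha$ with $0<\alpha\le2$. This kernel is negative definite by Schoenberg's classical result [9]. The score is the *standardized kernel score* of [2]. For $\alpha=1$ it is the scaled CRPS up to an additive constant.

In the notation of Section 2, its divergence is

$$
D(P,Q):=S(Q,Q)-S(P,Q)=\frac ca+\frac12\log\frac ab-1\ \ge 0. \tag{3}
$$

Let $X,Y$ be independent with law $Q$. For $\theta=(\mu,\sigma)\in\mathbb R\times(0,\infty)$, let $Q_\theta$ be the law of $\mu+\sigma X$. The *scale function* is the symmetric matrix $s(Q_\theta)$, if it exists, for which

$$
D(Q_{\theta+\delta},Q_\theta)=\delta^{\mathsf T}s(Q_\theta)\,\delta+o(|\delta|^2)\qquad(\delta\to0).
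$$

The score is *locally scale invariant* if $s$ exists and $s(Q_\theta)=\sigma^{-2}s(Q)$; see [2, 8].

**Theorem 2.** *Suppose that $Q$ has a locally absolutely continuous density $q$ with*

$$
\int(1+|x|)^\alpha\bigl(q(x)+(1+|x|)\,|q'(x)|\bigr)\,dx<\infty. \tag{4}
$$

*Then $\delta\mapsto D(Q_{\theta+\delta},Q_\theta)$ is $C^2$ and $s(Q_\theta)=\sigma^{-2}H$, with $H$ independent of $\theta$. Explicitly,*

$$
H=\frac{\alpha^2}{4}\,ee^{\mathsf T}-\frac{M}{2m},\qquad
M=\iint|x-y|^\alpha\,r(x)r(y)^{\mathsf T}\,dx\,dy,
$$

*where $e=(0,1)^{\mathsf T}$, $m=\mathsf E|X-Y|^\alpha$ and $r(x)=\bigl(q'(x),\,q(x)+xq'(x)\bigr)^{\mathsf T}$.*

**Proof.** *Step 1: scaling.* Put $\theta_0=(0,1)$ and $c(\theta)=\mathsf E|\mu+\sigma X-Y|^\alpha$. We have $0<m<\infty$, and (3) gives

$$
\varphi(\theta):=D(Q,Q_\theta)=\frac{c(\theta)}m-\frac\alpha2\log\sigma-1 .
$$

Applying the same invertible affine map to both arguments of (3) multiplies $a,b,c$ by a common factor, so it leaves $D$ unchanged. Hence

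$$
D(Q_{\theta+\delta},Q_\theta)=\varphi\Bigl(\theta_0-\frac{\delta}{\sigma+\delta_2}\Bigr).
$$

The function $\varphi$ attains its minimum value $0$ at $\theta_0$. If $c$ is $C^2$, Taylor's formula therefore gives $s(Q_\theta)=\sigma^{-2}H$ with $H=\frac12\nabla^2\varphi(\theta_0)$.

*Step 2: one derivative.* Let $f$ be continuous with $|f(z)|\le C(1+|z|)^\alpha$. We claim that $\theta\mapsto\mathsf Ef(\mu+\sigma X)$ is $C^1$, with

$$
\nabla_\theta\,\mathsf Ef(\mu+\sigma X)=-\frac1\sigma\int f(\mu+\sigma x)\,r(x)\,dx. \tag{5}
$$

Locally uniformly in $\theta$, the integrand is bounded by a multiple of $(1+|x|)^\alpha|r(x)|$, which is integrable by (4). So the right side of (5) is continuous in $\theta$.

For fixed $z$, the density $\sigma^{-1}q((z-\mu)/\sigma)$ is locally absolutely continuous in each parameter. Its partial derivatives are almost everywhere the components of $-\sigma^{-2}r((z-\mu)/\sigma)$. Write its increment along a coordinate segment as the integral of that derivative, multiply by $f(z)$, and integrate in $z$. Fubini's theorem, justified by the same bound, gives (5) integrated along the segment. This proves the claim.

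*Step 3: a second derivative from the other variable.* Consider

$$
f(z)=\mathsf E|z-Y|^\alpha,\qquad R(z)=\int|x-z|^\alpha\,r(x)\,dx .
$$

Both are continuous and $O((1+|z|)^\alpha)$, by (4) and the bound $|x-z|\le(1+|x|)(1+|z|)$. Apply (5) to $f$ and use homogeneity of the kernel:

$$
\nabla c(\theta)=-\frac1\sigma\int\mathsf E|\mu+\sigma x-Y|^\alpha\,r(x)\,dx
=-\sigma^{\alpha-1}\,\mathsf E\,R\Bigl(-\frac\mu\sigma+\frac1\sigma Y\Bigr). \tag{6}
$$

The last expectation is again of the form treated in Step 2, at the parameter $(-\mu/\sigma,1/\sigma)$. So $\nabla c$ is $C^1$ and $c$ is $C^2$. This proves local scale invariance.

*Step 4: the value of $H$.* The map $\theta\mapsto(-\mu/\sigma,1/\sigma)$ fixes $\theta_0$ and has Jacobian $-\mathrm{Id}$ there. Differentiating (6) by means of (5) gives

$$
\nabla^2c(\theta_0)=(\alpha-1)\nabla c(\theta_0)\,e^{\mathsf T}-M .
$$

From $\nabla\varphi(\theta_0)=0$ we get $\nabla c(\theta_0)=\frac{\alpha m}2e$. Therefore

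$$
2H=\frac{\nabla^2c(\theta_0)}m+\frac\alpha2\,ee^{\mathsf T}
=\frac{\alpha^2}2\,ee^{\mathsf T}-\frac Mm .\qquad\blacksquare
$$

### Comparison with the original statement

Assumption 1 of [2] requires $q=\exp\Psi$ with $\Psi$ twice differentiable, together with seven finite expectations. Three of these are the expectations of $|X|^\alpha$, $\Psi'(X)$ and $|X|^{\alpha+1}\Psi'(X)$. Since $q'=\Psi'q$, these three already imply (4). With $v=r/q$, Theorem 2 then reads

$$
s(Q_\theta)=\frac1{\sigma^2}\,\mathsf E\Bigl[\frac{\alpha^2}4\,ee^{\mathsf T}-\frac{|X-Y|^\alpha}{2m}\,v(X)v(Y)^{\mathsf T}\Bigr],
$$

which is the form asserted in [2, Proposition 4].

Condition (4) is strictly weaker than that assumption. It admits the Laplace and triangular densities. For Student's $t_\nu$ it holds exactly when $\nu>\alpha$, that is, whenever the score is defined, whereas the assumption in [2] requires $\nu>\alpha+1$.

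Formula (5) is the standard formula for differentiating a location–scale expectation, and a version of it appears in [2, Lemma 1]. Using it twice through (6) replaces the second-derivative formulas of that lemma and the Hessian computation for a quotient in [2, Lemma 2]. Affine equivariance of divergences, used in Step 1, is also a familiar tool [3, 5], and its scale part is discussed in [2, §2.4].

## Appendix. Measurability on arbitrary topological spaces

On a space that is not second countable, a continuous kernel need not be measurable for the product of the Borel $\sigma$-algebras. The following fact shows that Theorem 1 covers such spaces too.

**Fact.** *Let $g\ge0$ be a continuous negative definite kernel on a topological space, and let $P$ be a Borel probability measure. Then $G_P$ is either identically $+\infty$, or finite and continuous.*

**Proof.** For $\varepsilon>0$, apply (1) with weights $\varepsilon,1,-1-\varepsilon$ at $x,y,z$. Drop the term $\varepsilon^2g(x,x)$ and integrate in $x$. This gives $G_P(y)\le(1+\varepsilon)G_P(z)+\rho(y,z)$, where

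$$
\rho(y,z)=\frac{2(1+\varepsilon)g(y,z)-g(y,y)-(1+\varepsilon)^2g(z,z)}{2\varepsilon}.
$$

So $G_P$ is finite everywhere or nowhere. Suppose that it is finite. The function $\rho$ is continuous, and $\rho(z,z)=-\varepsilon g(z,z)/2\le0$. Letting $y\to z$ and then $\varepsilon\to0$ shows that $G_P$ is upper semicontinuous. Letting $z\to y$ and then $\varepsilon\to0$ shows that it is lower semicontinuous. $\blacksquare$
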